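\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The Piercing Threshold for Geometric Packing and Covering,\\
and the Cost of Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two planar regions \emph{pierce} if removing one from the other leaves a
disconnected set. Local search gives approximation schemes for many packing
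and covering problems when no two regions pierce. For Set Cover and Discrete
Independent Set it still does so when the piercing graph has bounded degree.

We determine exactly which hereditary restrictions on the piercing graph
suffice. Unweighted Set Cover, Hitting Set and the two corresponding packing
problems have a PTAS if the allowed piercing graphs exclude some $K_{t,t}$ as
a subgraph, and they are APX-hard otherwise. The PTAS extends to Dominating
Set, to hypergraphs defined by two families of regions, and to bounded demands
and capacities.

We then exhibit a second source of hardness, unrelated to piercing. Weighted
Set Multicover is APX-hard for non-piercing regions. Even for disks it has no
PTAS, unless NP has subexponential-time algorithms. The same holds for
weighted packing with capacities. Thus the known constant-factor algorithms
for these problems cannot be improved to approximation schemes.
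\end{abstract}

\section{Introduction}

A set of points and a family of planar regions define four basic problems. In
\emph{Set Cover} we choose as few regions as possible to cover the points. In
\emph{Discrete Independent Set} we choose as many regions as possible without
covering a point twice. Exchanging the roles of points and regions gives
\emph{Hitting Set} and \emph{Point Packing}. Each problem has a version with
weights, and a version in which every constraint has its own demand or
capacity.

Low shallow-cell complexity gives constant-factor approximations in many such
settings~\cite{CGKS,BP,EHR}, but does not by itself give a PTAS. Chan and
Grant~\cite{CG} proved APX-hardness for very simple shapes, such as
axis-parallel strips. On the other hand, local search is a PTAS for all four
unweighted problems when the regions are non-piercing~\cite{MR,CH,BGRR,RR20}.

Banik, Raman and Ray~\cite{BRR} proposed piercing as the parameter that
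separates these two situations. They obtained PTASs for Set Cover and Discrete
Independent Set when every region is pierced by a bounded number of others.
They asked whether Hitting Set has such a scheme, a gap also pointed out
in~\cite{RSY}, and how far their hypothesis can be weakened. We answer both
questions. We also ask whether piercing is the \emph{only} obstacle to an
approximation scheme, and show that it is not.

\smallskip\noindent\emph{The piercing threshold.}
The \emph{piercing graph} of a family joins every two regions that pierce. Its
degree turns out to be irrelevant. What matters is whether it contains a large
biclique.

\begin{theorem*}[Informal]
Restrict the piercing graph to a hereditary class $\G$. If some $K_{t,t}$ is a
subgraph of no member of $\G$, then local search is a PTAS for each of the
four unweighted problems. Otherwise each of them is APX-hard.
\end{theorem*}

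The positive half covers, for example, planar and degenerate piercing graphs,
in which one region may be pierced by all the others. It also covers
Dominating Set and bounded demands or capacities.

\smallskip\noindent\emph{Axis-parallel rectangles.}
All four problems have a PTAS for rectangles as long as there are no $t$
rectangles each piercing the same $t$ others, for a fixed $t$. All four are
APX-hard for rectangles whose piercing graph is complete bipartite.

\smallskip\noindent\emph{Weighted problems and demands.}
In \emph{Set Multicover} a point $p$ must be covered by $d_p$ distinct
regions. For disks there is a constant-factor approximation in the unweighted
case~\cite{CCH} and in the weighted case~\cite{BP}. For non-piercing regions
the unweighted factor is $2+\epsilon$~\cite{RR22}. With unit demands, the
weighted problem for pseudodisks has a QPTAS~\cite{MRR}. These results make it
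natural to expect approximation schemes for weighted multicover.

\begin{theorem*}[Informal]
Weighted Set Multicover and weighted packing with capacities are APX-hard for
non-piercing regions. For disks they have no PTAS unless NP has
subexponential-time algorithms.
\end{theorem*}

We know of no earlier result that excludes a PTAS for these problems on
non-piercing regions.

\smallskip\noindent\emph{Technical contribution.}
The analysis in~\cite{BRR} draws a locality graph inside the regions, bounds
its odd crossings, and applies a bisection theorem of Pach and
T\'oth~\cite{PT}. Large traces are removed with a net, and the separator is
recomputed at each step of a recursion. We take this outline from~\cite{BRR}.

The sparsity bounds in that paper come from splitting the family into few
non-piercing subfamilies and using planar supports. Bounded degree is used
both there and in the count of odd crossings. We draw the incidence graph
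instead, which treats points and regions alike, and count odd crossings with a
weighted K\H{o}v\'ari--S\'os--Tur\'an bound. Sparsity is then deduced from the
bisection, in the spirit of Fox and Pach~\cite{FP}. No planar support is used.

The lower bounds with demands rest on a different idea. A point of demand $A$
is hardly affected if $o(A)$ additional regions contain it. A few regions can
therefore cross a bundle of $A$ regions without piercing it, by swallowing the
end of the bundle together with the point it serves. Weights make those few
regions as expensive as the whole bundle. This provides crossings at no cost
in the objective. For disks we use many scales of demand, one for each page of
a book embedding.

\begin{remark}[Scope]
We do not settle unweighted Set Multicover with unbounded demands. Our
approximation schemes are for unweighted problems. For bounded piercing degree
and the two problems treated in~\cite{BRR}, that paper gives a better exchange
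radius than ours.
\end{remark}

\subsection{Related Work}

Local search was shown to be a PTAS for Hitting Set by Mustafa and
Ray~\cite{MR} and for independent sets of pseudodisks by Chan and
Har-Peled~\cite{CH}. Basu Roy et al.~\cite{BGRR} treated further problems on
non-piercing regions. Raman and Ray~\cite{RR20} unified these results by
constructing planar supports for hypergraphs defined by two non-piercing
families. Theorem~\ref{thm:ptas} is stated in their two-family setting. The
divisions used in such analyses go back to Frederickson~\cite{Fre}.

Packing with nonuniform capacities was studied by Ene, Har-Peled and
Raichel~\cite{EHR}. The strip instances in Section~\ref{sec:bicliques} follow
Chan and Grant~\cite{CG}. The layout in Lemma~\ref{lem:rainbows} is a version
of the book embeddings of subdivisions studied by Dujmovi\'c and
Wood~\cite{DW}.

\section{Preliminaries}

A \emph{region} is a closed Jordan domain. We assume that two regions that
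meet have a common interior point. Input points do not lie on boundaries, so
they can be treated as tiny disjoint disks.

\begin{definition}[Piercing graph]
Regions $\alpha$ and $\beta$ \emph{pierce} if $\alpha\setminus\beta$ or
$\beta\setminus\alpha$ is disconnected. The graph $\Pi(\Gamma)$ has vertex set
$\Gamma$ and an edge for each piercing pair. The family $\Gamma$ is
\emph{non-piercing} if $\Pi(\Gamma)$ has no edges. A graph is
\emph{$K_{t,t}$-free} if it has no $K_{t,t}$ subgraph, induced or not.
\end{definition}

\begin{definition}[Covering and packing]
An instance consists of a family $\Gamma$ of $n$ \emph{candidates}, a family
$\Delta$ of \emph{constraints}, and an integer $d_h\ge1$ for each
$h\in\Delta$. Both families consist of regions. The \emph{covering problem}
asks for a smallest $S\subseteq\Gamma$ such that each $h$ meets at least $d_h$
members of $S$. The \emph{packing problem} asks for a largest $S$ such that
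each $h$ meets at most $d_h$ members of $S$. In the weighted versions the
objective is the total weight of $S$.
\end{definition}

Let all $d_h=1$. If $\Delta$ consists of points, we obtain Set Cover and
Discrete Independent Set. If $\Gamma$ consists of points, we obtain Hitting
Set and Point Packing. If $\Delta$ is a copy of $\Gamma$, covering is
Dominating Set. Covering instances are assumed to be feasible.

For $U\subseteq\Gamma$, the \emph{trace} $\Tr_U(h)$ is the set of members of
$U$ that meet $h$. We use the following published results.

\begin{enumerate}[(F1)]
\item \emph{K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.} A $K_{t,t}$-free
graph on $s$ vertices has $O_t(s^{2-1/t})$ edges.

\item \emph{Pach and T\'oth~\cite{PT}.} Suppose a graph on $N\ge2$ vertices is
drawn so that $q$ pairs of independent edges cross an odd number of times.
Then its vertices can be split into two parts of size at most $2N/3$ with
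\[
O\Bigl(\log N\,\sqrt{q+\textstyle\sum_v\deg(v)^2}\Bigr)
\]
edges between them. (Pairs of adjacent edges are absorbed by the degree term.)

\item \emph{Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP}.} Suppose that, for
every vertex subset $U$ of a hypergraph, at most $C|U|$ pairs occur as traces
on $U$. Then there is $a=a(C)$ such that every $U$ has at most $(2k)^a|U|$
distinct nonempty traces of size at most $k$, for all $k\ge1$.

\item \emph{Vertex Cover is APX-hard in cubic graphs~\cite{AK}.} Write
$\tau(G)$ for the vertex cover number and $\operatorname{ind}(G)$ for the
independence number. There is $\epsilon_0>0$ such that, for cubic graphs with
$m$ edges, it is NP-hard to estimate $\tau(G)$, or equivalently
$\operatorname{ind}(G)$, within additive error $\epsilon_0m$.
\end{enumerate}

For even $k$, inserting $k$ new vertices into every edge of $G$ increases both
$\tau$ and $\operatorname{ind}$ by exactly $km/2$. We call the result the
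\emph{$k$-subdivision} of $G$.

\section{Main Results}

The $b$-local search algorithm is defined in Section~\ref{sec:ptas}.

\begin{theorem}[Approximation schemes]\label{thm:ptas}
For every $t$ there is $a=a(t)$ with the following property. Suppose that
$\Pi(\Gamma)$ and $\Pi(\Delta)$ are $K_{t,t}$-free and that $d_h\le K$ for all
$h$. For $\epsilon\in(0,1]$ and $b=\lceil(2K/\epsilon)^a\rceil$, $b$-local
search is a $(1+\epsilon)$-approximation for covering and a
$(1-\epsilon)$-approximation for packing. It runs in time $|\Delta|n^{O(b)}$.
\end{theorem}

No condition is placed on how a candidate meets a constraint. The algorithm
needs only the incidence relation.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $\G$ be a hereditary graph class. Consider Set Cover, Hitting Set,
Discrete Independent Set and Point Packing for points and regions whose
piercing graph belongs to $\G$.
\begin{enumerate}[(i)]
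\item If all members of $\G$ are $K_{t,t}$-free for some fixed $t$, each
problem has a PTAS.
\item Otherwise each problem is APX-hard. If $\G$ contains all complete
bipartite graphs, this holds for axis-parallel rectangles.
\end{enumerate}
\end{theorem}

\begin{theorem}[Shallow traces]\label{thm:shallow}
If $\Pi(\Gamma)$ and $\Pi(\Delta)$ are $K_{t,t}$-free, then every
$U\subseteq\Gamma$ has at most $(2k)^{O_t(1)}|U|$ distinct nonempty traces of
size at most $k$.
\end{theorem}

By quasi-uniform sampling~\cite{CGKS}, Theorem~\ref{thm:shallow} gives an
$O_t(1)$-approximation for weighted covering with unit demands.

\begin{theorem}[Demands and non-piercing regions]\label{thm:apx}
The weighted covering and packing problems are APX-hard when $\Delta$ consists
of points and $\Gamma$ is a non-piercing family of rectilinear polygons. Two
distinct weights and two distinct values of $d_h$ suffice.
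\end{theorem}

\begin{theorem}[Demands and disks]\label{thm:disks}
When $\Delta$ consists of points and $\Gamma$ of disks, neither the weighted
covering problem nor the weighted packing problem has a PTAS, unless
$\mathrm{NP}\subseteq\bigcap_{\gamma>0}\mathrm{DTIME}(2^{n^\gamma})$.
\end{theorem}

\section{Separators}\label{sec:separators}

Throughout this section $\Pi(\Gamma)$ and $\Pi(\Delta)$ are $K_{t,t}$-free.
Constants may depend on $t$, and $c=1/(9t)$.

\subsection{Bisecting the incidence graph}

The first lemma is the parity observation used in~\cite{BRR}.

\begin{lemma}[Parity]\label{lem:parity}
Let $\alpha,\beta$ be regions that do not pierce. Let $A\subseteq\alpha$ be an
arc with both ends outside $\beta$, and let $B\subseteq\beta$ be an arc with
both ends outside $\alpha$. If the arcs are in general position, they cross an
even number of times.
\end{lemma}

\begin{proof}
The set $\alpha\setminus\beta$ is connected and relatively open in $\alpha$,
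so it is path-connected. Close $A$ by a path in $\alpha\setminus\beta$, and
similarly close $B$ by a path in $\beta\setminus\alpha$. Neither added path
meets the other closed curve. The two closed curves therefore meet only at the
crossings of $A$ and $B$, and the number of these is even.
\end{proof}

\begin{lemma}[Weighted edge count]\label{lem:kst}
Give the vertices of a $K_{t,t}$-free graph weights in $[0,D]$ with total at
most $M$, where $M\ge D>0$. Then
\[
\sum_{uv\text{ an edge}}w_uw_v=O\bigl(M^2(D/M)^{1/t}\bigr).
\]
\end{lemma}

\begin{proof}
Keep each vertex $v$ independently with probability $w_v/D$, and let $s$ be
the number kept. With $\mu=M/D\ge1$ we have $\mathbb E s^2\le2\mu^2$. The
expected number of surviving edges is the sum in the statement divided by
$D^2$. By (F1) and Jensen's inequality it is
$O(\mathbb E s^{2-1/t})=O(\mu^{2-1/t})$.
\end{proof}

\begin{lemma}[Bisection]\label{lem:bisection}
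Let $U\subseteq\Gamma$ and $\T\subseteq\Delta$, and put $N=|U|+|\T|\ge2$.
Suppose that every member of $\T$ meets at most $k\ge1$ members of $U$. There
are sets $Z\subseteq U$ and $\X\subseteq\T$ with
\[
|Z|\le N^{1/4},\qquad |\X|=O(k^2N^{1-c}),
\]
such that the remaining candidates and constraints can be split into two parts
of size at most $2N/3$, with no candidate meeting a constraint of the other
part.
\end{lemma}

\begin{proof}
Put $M=kN$ and $D=kN^{3/4}$. The incidence graph between $U$ and $\T$ has at
most $M$ edges. Let $Z$ be the set of candidates of degree greater than $D$,
so $|Z|\le N^{1/4}$. Let $B$ be the incidence graph between $U\setminus Z$ and
$\T$. All its degrees are at most $D$.

We draw $B$ as follows. For each non-isolated candidate $\alpha$, fix a
neighbour $h(\alpha)$ and place the vertex $\alpha$ in the interior of
$\alpha\cap h(\alpha)$. For each non-isolated constraint $h$, fix a neighbour
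$\alpha(h)$ and place the vertex $h$ in the interior of $h\cap\alpha(h)$. The
edge $\alpha h$ consists of two arcs. Its \emph{candidate arc} runs inside
$\alpha$ from the vertex $\alpha$ to an interior point of $\alpha\cap h$. Its
\emph{constraint arc} continues inside $h$ to the vertex $h$. Choose all
points and polygonal arcs in general position. A self-crossing of an edge can
be removed by reconnecting it so that the loop is traversed backwards. This
does not change its crossings with other edges.

Call an edge $\alpha'h'$ \emph{close} to $\alpha h$ if $\alpha'$ meets $h$ or
$h(\alpha)$, or if $h'$ meets $\alpha(h)$. At most $3kD$ edges are close to a
given edge.

Consider independent edges $\alpha h$ and $\alpha'h'$, neither close to the
other. Suppose that neither $\alpha,\alpha'$ nor $h,h'$ pierce.
\begin{enumerate}[(a)]
\item The candidate arc of either edge misses the constraint arc of the other,
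since $\alpha\cap h'=\alpha'\cap h=\varnothing$.
\item The ends of the candidate arc of $\alpha h$ lie in $h(\alpha)$ and $h$,
hence outside $\alpha'$. The same holds with the edges exchanged. By
Lemma~\ref{lem:parity}, the two candidate arcs cross evenly.
\item The ends of the constraint arc of $\alpha h$ lie in $\alpha$ and
$\alpha(h)$, hence outside $h'$. Again the same holds with the edges
exchanged, so the two constraint arcs cross evenly.
\end{enumerate}
Thus the two edges cross evenly.

Apply Lemma~\ref{lem:kst} to each of the two piercing graphs, using the
degrees in $B$ as weights. It follows that the number of independent pairs
crossing oddly is
\[
O\bigl(kDM+M^2(D/M)^{1/t}\bigr)=O\bigl(k^3N^{2-1/(4t)}\bigr).
\]
The sum of squared degrees is at most $2DM$, which obeys the same bound. By
(F2), $B$ has a bisection with
$O(k^{3/2}N^{1-1/(8t)}\log N)=O(k^2N^{1-c})$ edges. Let $\X$ consist of the
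constraints incident to those edges.
\end{proof}

\subsection{Shallow traces}

\begin{lemma}[Two-element traces]\label{lem:pairs}
Every $U\subseteq\Gamma$ has $O(|U|)$ distinct traces of size two.
\end{lemma}

\begin{proof}
Choose one constraint for each such trace and regard it as an edge of a simple
graph on $U$. Let $E$ be the number of edges, and let $m_0\ge100$ be a large
constant.

We split the edge set recursively. A piece with $m$ edges and $s$ endpoints is
final if $m\le m_0$ or $s\ge m/10$. Otherwise apply Lemma~\ref{lem:bisection}
with $k=2$ and $N=m+s\le1.1m$. After discarding $O(m^{1-c})$ edges, we obtain
two pieces with at most $3m/4$ edges each. They share at most $2m^{1/4}$
endpoints.

Charge each edge of the split piece with $O(m^{-c})$ discarded edges and
$O(m^{-3/4})$ shared endpoints. The sizes of the split pieces containing a
given edge decrease geometrically and exceed $m_0$. Hence $O(Em_0^{-c})$ edges
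are discarded in total, and the numbers of endpoints of the final pieces sum
to at most $|U|+O(Em_0^{-3/4})$. For large $m_0$, at least $E/2$ edges reach
final pieces.

A final piece with $m$ edges has at least $m/\sqrt{m_0}$ endpoints. Indeed, it
has at least $\sqrt m$ if $m\le m_0$, because the graph is simple, and at
least $m/10$ otherwise. Therefore
\[
|U|+O(Em_0^{-3/4})\ge \frac{E}{2\sqrt{m_0}}.
\]
For large $m_0$ this gives $E\le4\sqrt{m_0}\,|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shallow}]
Combine Lemma~\ref{lem:pairs} with (F3).
\end{proof}

\begin{lemma}[Separator for small traces]\label{lem:separator}
There is a constant $a_1\ge1$ with the following property. For every
$W\subseteq\Gamma$ of size $s\ge2$ and every $k\ge1$, there is a partition
$W=A\mathbin{\dot\cup}Y\mathbin{\dot\cup}B$ with
\[
|A|,|B|\le2s/3,\qquad |Y|\le(2k)^{a_1}s^{1-c},
\]
such that no trace on $W$ of size at most $k$ meets both $A$ and $B$.
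\end{lemma}

\begin{proof}
Choose one constraint for each nonempty trace of size at most $k$. By
Theorem~\ref{thm:shallow}, these constraints and $W$ together have
$N\le(2k)^{O(1)}s$ members. Repeatedly apply Lemma~\ref{lem:bisection} to any
part with more than $2s/3$ members. At each application, add to $Y$ the set
$Z$ and all candidates in $W$ that meet a constraint of $\X$.

The recursion has depth $O(1+\log(N/s))$, and $O(N/s)$ parts are split at each
depth. Each split adds $O(k^3N^{1-c})$ candidates. This gives the bound on
$|Y|$.

The trace of a chosen constraint is either contained in $Y$, or is contained
in the union of $Y$ and one final part. The final parts partition
$W\setminus Y$ into sets of size at most $2s/3$. Group them into $A$ and $B$:
use a single set for $A$ if one has size at least $s/3$, and otherwise add
sets to $A$ until it reaches that size or no sets remain.
\end{proof}

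\subsection{Adaptive recursion}

We now handle traces of all sizes. Given a collection of subsets of $U$,
called \emph{bags}, a member of $U$ is a \emph{boundary} member if it lies in
at least two bags.

\begin{theorem}[Division]\label{thm:division}
Let $U\subseteq\Gamma$, let $K\ge1$ be an integer, and let $\delta\in(0,1)$.
There are bags $C_1,\ldots,C_q$ with union $U$, each of size at most
$(2K/\delta)^{O(1)}$, whose boundary $X$ has the following properties.
\begin{enumerate}[(i)]
\item $\sum_i|C_i|\le(1+\delta)|U|$. In particular, $|X|\le\delta|U|$.
\item If a constraint $h$ meets a member of $C_i\setminus X$, then either
$\Tr_U(h)\subseteq C_i$, or $h$ meets at least $K$ members of $C_i\cap X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\beta=c/(2a_1)$, and let $b=(2K/\delta)^{O(1)}$ be sufficiently large.
Start with the bag $U$, and split every bag $W$ of size $s>b$ as follows.

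Put $k=\lceil s^\beta\rceil$, and take the partition $A,Y,B$ from
Lemma~\ref{lem:separator}. Then $|Y|=O(s^{1-c/2})$. By
Theorem~\ref{thm:shallow}, $W$ has $s^{O(1)}$ distinct traces. Sample its
members independently at a rate that is a large constant multiple of
$K\log s/k$, capped at one. The Chernoff and union bounds give a set
$Y'\subseteq W$ of size $O(Ks^{1-\beta}\log s)$ that contains at least $K$
members of each trace of size greater than $k$.

Let $X_W=Y\cup Y'$. For large $b$,
\[
|X_W|\le Ks^{1-\beta/2}\le s/12.
\]
The children of $W$ are $A\cup X_W$ and $B\cup X_W$. Each has size at most
$3s/4$, and their sizes sum to $s+|X_W|$. The final bags are the leaves of
this recursion. Their boundary is the union of the sets $X_W$.

For a leaf $C$, let $\pi(C)$ be the product of $1+|X_W|/|W|$ over its proper
ancestors $W$. Induction on the tree gives $\sum_C|C|/\pi(C)=|U|$. Bag sizes
decrease geometrically along a branch, so
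\[
\pi(C)\le\exp\bigl(O(Kb^{-\beta/2})\bigr)\le1+\delta.
\]
This proves (i).

For (ii), let $h$ meet $v\in C_i\setminus X$, and follow the branch from the
root to $C_i$. Every bag on it contains $v$, and $v$ is in no set $X_W$. At a
bag $W$ there are two cases.
\begin{itemize}
\item If $|\Tr_W(h)|\le k$, the whole trace passes to the child containing $v$.
\item Otherwise, at least $K$ members of $\Tr_W(h)\cap X_W$ pass to that child.
\end{itemize}
If the second case never occurs, $C_i$ contains $\Tr_U(h)$. If it does occur,
the $K$ boundary members passed on at its last occurrence reach $C_i$.
\end{proof}

\section{PTAS for Covering and Packing}\label{sec:ptas}

\paragraph{$b$-Local Search.}
Start with $\Gamma$ for covering and with the empty set for packing. While a
better feasible solution can be obtained by removing at most $b$ candidates
and adding at most $b$, make such an exchange. There are at most $n$
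improvements, so the running time is $|\Delta|n^{O(b)}$.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $S$ be the output and $O$ an optimal solution. Apply
Theorem~\ref{thm:division} to $U=S\mathbin\triangle O$, with $2K+1$ in place
of $K$ and with $\delta=\epsilon/6$. Choose $a$ so that every bag has size at
most $b$.

\smallskip\noindent\emph{Covering.}
For a bag $C$, put
\[
S'=\bigl(S\setminus(C\setminus X)\bigr)\cup(O\cap C).
\]
We check that $S'$ is feasible. A constraint meeting no member of
$C\setminus X$ loses nothing. For any other constraint $h$, one of the two
alternatives in Theorem~\ref{thm:division}(ii) holds. If
$\Tr_U(h)\subseteq C$, then $S'$ contains every member of $O$ that meets $h$.
Otherwise $h$ meets at least $K$ members of $C\cap X$. All of these belong to
$S'$, since those in $S$ are kept and those in $O$ are added.

Local optimality gives $|S\cap(C\setminus X)|\le|O\cap C|$. Summing over the
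bags and using Theorem~\ref{thm:division}(i),
\[
|S\setminus O|-\delta|U|\le|O\setminus S|+\delta|U|.
\]
Hence $|S|\le|O|+2\delta(|S|+|O|)$, which implies $|S|\le(1+\epsilon)|O|$.

\smallskip\noindent\emph{Packing.}
For a bag $C$, put
\[
S'=(S\setminus C)\cup\bigl(O\cap(C\setminus X)\bigr).
\]
Let $h$ be a constraint that meets an added candidate. Both $S$ and $O$ are
feasible, so $|\Tr_U(h)|\le2K$. The second alternative of
Theorem~\ref{thm:division}(ii) is therefore impossible, and
$\Tr_U(h)\subseteq C$. Every member of $S'$ that meets $h$ then belongs to
$O$. Thus $S'$ is feasible.

Local optimality gives $|O\cap(C\setminus X)|\le|S\cap C|$. Summing as before
yields $|O|\le|S|+2\delta(|S|+|O|)$, and hence $|S|\ge(1-\epsilon)|O|$.
\end{proof}

\section{Piercing Bicliques}\label{sec:bicliques}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Part (i) follows from Theorem~\ref{thm:ptas}, since a family of points has no
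piercing pairs.

For (ii), Ramsey's theorem shows that a graph containing a sufficiently large
biclique contains either $K_t$ or an induced $K_{t,t}$. Since $\G$ is
hereditary, it contains all complete graphs or all complete bipartite graphs.

Let $G$ be a cubic graph with $m$ edges. In each case below, the candidates
are the vertices of $G$ or of its $2$-subdivision $G'$, and the traces are
exactly the edges. Covering is then Vertex Cover and packing is Independent
Set. Both optima are $O(m)$, so (F4) gives APX-hardness.

\smallskip\noindent\emph{Complete graphs.}
When the candidates are regions, represent the vertices of $G$ by long thin
rectangles around lines in general position. Put a point at the crossing of
each adjacent pair. When the candidates are points, place the vertices of $G$
generically. Represent each edge by a long thin rectangle around the line
through its ends. In both constructions every two rectangles pierce.

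\smallskip\noindent\emph{Complete bipartite graphs.}
We use horizontal and vertical strips, truncated so that every horizontal
strip crosses every vertical one completely. Parallel strips have the same
extent in their long direction. They are disjoint or overlap partially, so
they do not pierce.

Suppose first that the candidates are regions. Represent the vertices of $G$
by disjoint horizontal strips. For each path $u,w,w',v$ replacing an edge,
represent $w$ and $w'$ by two overlapping vertical strips, disjoint from all
other vertical strips. Put one point in $(u\cap w)\setminus w'$, one in
$(v\cap w')\setminus w$, and one in $w\cap w'$ outside all horizontal strips.

Suppose next that the candidates are points. At each vertex of $G$, colour two
of its three edges in $G'$ red. Colour all other edges of $G'$ blue. Each
colour class is a union of vertex-disjoint paths. Give the vertices distinct
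integer $y$-coordinates that are consecutive along red paths, and distinct
integer $x$-coordinates that are consecutive along blue paths. Each red edge
is then cut out by a horizontal strip, and each blue edge by a vertical strip.
\end{proof}

\section{Weighted Problems with Demands}\label{sec:demands}

\subsection{A gadget that tolerates noise}

Let $G$ be a graph with $m$ edges, let $\delta\in(0,1)$, and assign a positive
integer $A_e$ to every edge. A \emph{$\delta$-gadget} for $G$ is a set system
of the following form.
\begin{itemize}
\item Each vertex $u$ has a \emph{heavy} candidate $D_u$ of weight $1$.
\item For each edge $e$ and each end $u$ of $e$, there is a \emph{bundle} of
$A_e$ \emph{light} candidates, each of weight $1/A_e$.
\item Each light candidate $\ell$ in a bundle at $u$ has a \emph{tie}. This is
a constraint with trace $\{D_u,\ell\}$ and with demand or capacity $1$.
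\item Each edge $e$ has a \emph{joint}. This is a constraint whose trace
contains both bundles of $e$ and at most $\delta A_e$ other candidates. Its
demand is $A_e$ for covering. Its capacity is
$\lfloor(1+\delta)A_e\rfloor$ for packing.
\end{itemize}
The other candidates in a joint may be arbitrary. This freedom is what the
geometric constructions use.

\begin{lemma}[Gadget]\label{lem:gadget}
The covering optimum of a $\delta$-gadget lies in
$[\tau(G)+(1-\delta)m,\ \tau(G)+m]$. Its packing optimum lies in
$[\operatorname{ind}(G)+m,\ \operatorname{ind}(G)+(1+\delta)m]$.
\end{lemma}

\begin{proof}
For covering, take the heavy candidates of a minimum vertex cover. For each
edge take one bundle, choosing the one at the end outside the cover if there
is such an end. This solution is feasible and has weight $\tau(G)+m$.

Conversely, let $C$ be the set of vertices whose heavy candidates belong to a
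feasible solution. The joint of an edge forces weight at least $1-\delta$ from
its two bundles. If the edge has no end in $C$, the ties force weight $2$.
Adding one end of each such edge to $C$ gives a vertex cover. The solution
therefore has weight at least $\tau(G)+(1-\delta)m$.

For packing, take the heavy candidates of a maximum independent set. For each
edge take the bundle at an end outside that set. This solution is feasible and
has weight $\operatorname{ind}(G)+m$.

Conversely, let $I$ be the set of vertices whose heavy candidates belong to a
feasible solution. The bundles of an edge contribute at most $1+\delta$, and
they contribute nothing if both ends are in $I$. Removing one end of each such
edge from $I$ gives an independent set. The solution therefore has weight at
most $\operatorname{ind}(G)+(1+\delta)m$.
\end{proof}

\subsection{Non-piercing regions}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
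Let $G$ be cubic, with edges numbered $1,\ldots,m$. Fix a small constant
$\delta>0$ and put $A_e=\lceil|V(G)|/\delta\rceil$ for all $e$. We realize a
$\delta$-gadget in which every joint lies in all heavy regions.

List the candidates vertex by vertex, with the light candidates at $u$
followed by $D_u$. Number them $1,\ldots,R$ in this order, and put
$\omega=1/(5R)$. Each region is the union of a horizontal \emph{bar} and some
downward \emph{teeth}. The tooth of candidate $i$ in column $e$ is
\[
[e-i\omega,\ e+i\omega]\times[-R-i-1,\ -i].
\]
Thus later candidates have wider teeth that reach further down.
\begin{itemize}
\item A light candidate $i$ belonging to edge $e$ has one tooth, in column
$e$. Its bar is $[e-\frac13,e+\frac13]\times[-i-\frac14,-i+\frac14]$.
\item A heavy candidate $i$ has a tooth in every column. If the light
candidates at its vertex are $j,\ldots,i-1$, its bar is
$[0,m+1]\times[-i-\frac13,-j+\frac13]$.
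\end{itemize}

Place the tie of a light candidate $i$ of edge $e$ at $(e+\frac14,-i)$. This
point lies in no tooth, and it lies in exactly the two required bars. Place
the joint of $e$ at $(e,-R-1)$. It lies in the two bundles of $e$, in all
heavy regions, and in nothing else. We have obtained a $\delta$-gadget of
polynomial size.

It remains to check that no two regions pierce. Let $\alpha$ precede $\beta$.
If $\beta=D_u$ and $\alpha$ is a light region at $u$, then $\alpha$ lies in
the interior of $\beta$. Thus $\alpha\setminus\beta$ is empty and
$\beta\setminus\alpha$ is connected.

In every other case, the bar of $\alpha$ lies strictly above $\beta$. A tooth
of $\alpha$ either misses $\beta$, or enters it through the top of its bar and
stays in its interior from there on. Hence $\alpha\setminus\beta$ is $\alpha$
with some teeth shortened, and is connected. The set $\beta\setminus\alpha$ is
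$\beta$ with some slots cut from above, each ending strictly inside a tooth.
It is connected as well.

Both optima are $O(m)$. By Lemma~\ref{lem:gadget}, an approximation within
$1\pm\epsilon$ estimates $\tau(G)$ or $\operatorname{ind}(G)$ within
$O((\epsilon+\delta)m)$. For small constants $\epsilon$ and $\delta$, this is
NP-hard by (F4).
\end{proof}

\subsection{Disks}

Two regions above may have many boundary crossings, so that construction
cannot be carried out with disks. Instead we divide the edges into few
noncrossing layers and give each layer its own scale of demand.

Given a linear order of the vertices, a \emph{rainbow} is a set of edges
$u_1v_1,\ldots,u_qv_q$ with
\[
u_1<\cdots<u_q<v_q<\cdots<v_1.
\]

\begin{lemma}[Rainbow layout]\label{lem:rainbows}
Let $G$ be cubic with $m$ edges, and let $k\ge2$ be even. In polynomial time
one can order the vertices of the $k$-subdivision of $G$ and partition its
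edges into $O(km^{1/k})$ rainbows.
\end{lemma}

\begin{proof}
Order the vertices of $G$ and orient its edges arbitrarily. Let $\prec_0$ list
the edges by increasing tail, and let $\prec_k$ list them by decreasing head.
Write each edge's rank in $\prec_k$ with $k$ digits in base
$\lceil m^{1/k}\rceil$. Obtain $\prec_i$ from $\prec_{i-1}$ by a stable sort
on the $i$th least significant digit. This is radix sort, so it ends with
$\prec_k$.

Block $0$ consists of the original vertices. It is followed by blocks
$1,\ldots,k$. Block $i$ contains the $i$th subdivision vertex of every edge,
in the order $\prec_i$ if $i$ is even and in the reverse order if $i$ is odd.

Edges of $G$ with the same $i$th digit have the same relative order in
$\prec_{i-1}$ and $\prec_i$. Exactly one of blocks $i-1$ and $i$ is reversed,
so their segments between these blocks are nested. The segments between block
$k$ and the heads in block $0$ are nested too. Only original vertices can be
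shared by segments of the same class. Splitting each class into at most three
matchings therefore gives the required rainbows.
\end{proof}

\begin{lemma}[Disk realization]\label{lem:realization}
Let $H$ be a graph with $m'\ge1$ edges, partitioned into rainbows numbered
$1,\ldots,P$. Put $A_j=\lceil3m'/\delta\rceil^j$, and let $A_e=A_j$ for the
edges of rainbow $j$. Some $\delta$-gadget for $H$ is realized by disks and
points. It can be constructed in time polynomial in its size.
\end{lemma}

\begin{proof}
Place the vertices at consecutive integers on the $x$-axis, in the given
order. We first work with the parabolic regions
\[
R(p,\kappa)=\{(x,y):y\ge\kappa(x-p)^2\}.
\]

\smallskip\noindent\emph{One rainbow.}
Let its edges be $u_1v_1,\ldots,u_qv_q$, and put $z_i=v_i-\frac12$. Define
\[
\sigma_1=1,\qquad
\sigma_{i+1}=\sigma_i\,\frac{z_i-u_i}{z_i-u_{i+1}},\qquad
f_i(x)=\sigma_i(x-u_i).
\]
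The slopes increase, and $f_{i+1}-f_i$ changes from negative to positive at
$z_i$. Since $v_{i+1}<z_i<v_i$, we have $0<f_i(v_i)<f_l(v_i)$ for all
$l\ne i$. Choose a number $y_i$ with
\[
f_i(v_i)^2<y_i<f_l(v_i)^2\qquad\text{for all }l\ne i.
\]

\smallskip\noindent\emph{All rainbows.}
Let $\Lambda$ be a large fourth power. To the edge $u_iv_i$ of rainbow $j$
assign a left region, a right region and a joint:
\[
R(u_i,\Lambda^{2j}\sigma_i^2),\qquad
R(v_i,\Lambda^{2j+1}),\qquad
J=\bigl(v_i+\Lambda^{-3/4},\ \Lambda^{2j}y_i\bigr).
\]
For sufficiently large $\Lambda$, the following statements hold with strict
inequalities.
\begin{enumerate}[(a)]
\item The joint $J$ lies in the left region of its edge and in no other left
region of rainbow $j$. This follows from the choice of $y_i$.
\item It lies in the right region of its edge, because $\Lambda^{-1/2}<y_i$.
It lies in no other right region of rainbow $j$, because $\Lambda/4>y_i$.
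\item It lies in no region of a later rainbow. Such a region has coefficient
at least $\Lambda^{2j+2}$, and its apex is at horizontal distance at least
$\Lambda^{-3/4}$ from $J$. Its boundary over $J$ therefore has height at least
$\Lambda^{2j+1/2}>\Lambda^{2j}y_i$.
\end{enumerate}

Replace each region of rainbow $j$ by a bundle of $A_j$ horizontal translates.
Choose the shifts so small that (a)--(c) persist and every apex stays within
$1/10$ of its vertex. Choose them also so that all apexes are distinct, and so
that no joint lies on a boundary. Place the tie of each translate just above
its apex. It lies in that translate and in no other.

\smallskip\noindent\emph{Passing to disks.}
For a small $\eta>0$, move each point $(x,y)$ to $(x,\eta y)$. Replace
$R(p,\kappa)$ by the disk of radius $1/(2\kappa\eta)$ that touches the
$x$-axis from above at $(p,0)$. This disk contains $(x,\eta y)$ exactly when
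\[
(x-p)^2+\eta^2y^2\le y/\kappa.
\]
For small enough $\eta$, all incidences are preserved. Let $D_u$ be the disk
of radius $1/3$ centred at $(u,0)$. Among the ties, it contains exactly those
at $u$.

Apart from its own two bundles, a joint of rainbow $j$ lies in at most one
heavy disk and in light disks of earlier rainbows. With $A_0=1$, the number of
these is at most
\[
1+2m'A_{j-1}\le\delta A_j.
\]
This is the required gadget. All the strict inequalities above can be met with
rational numbers whose bit length is polynomial in the size of the gadget.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
Suppose that one of the two problems has a PTAS. Fix an even $k\ge2$, and let
$\epsilon=\delta$ be a sufficiently small constant multiple of $\epsilon_0/k$.

Given a cubic graph $G$ with $m$ edges, apply Lemmas~\ref{lem:rainbows}
and~\ref{lem:realization} to its $k$-subdivision. The resulting instance has
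size $\exp(O_k(m^{1/k}\log m))$, and its optimum is $O(km)$. By
Lemma~\ref{lem:gadget}, running the PTAS with accuracy $\epsilon$ estimates
$\tau(G)$ or $\operatorname{ind}(G)$ within
$O((\epsilon+\delta)km)\le\epsilon_0m$. The total time is
$\exp(O_k(m^{1/k}\log m))$.

This estimation problem is NP-hard by (F4), and $k$ is arbitrary. Hence every
language in NP can be decided in time $O(2^{n^\gamma})$ for every $\gamma>0$.
\end{proof}

\section{Conclusion}

For the four basic unweighted problems, a hereditary restriction on the
piercing graph gives a PTAS precisely when it excludes a biclique, assuming
$\mathrm P\ne\mathrm{NP}$. Local search attains this threshold and also
handles bounded demands. With weights and large demands, hardness returns even
when nothing pierces, and it persists for disks.

Two questions remain. Our reductions need a few regions to weigh as much as a
large bundle, so they leave open whether unweighted Set Multicover for
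non-piercing regions has a PTAS. Our reduction to disks has subexponential
size, so it leaves open whether weighted Set Multicover for disks is APX-hard
under polynomial-time reductions.

\end{document}
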